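\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\ex}{ex}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title[Edge-disjoint loose Hamilton cycles]{Minimum vertex degree conditions for edge-disjoint loose Hamilton cycles in $3$-uniform hypergraphs}
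\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many edge-disjoint loose Hamilton cycles are forced by a given minimum vertex degree in a $3$-uniform hypergraph $\cH$. The answer is exact for every large even number $n$ of vertices and every value of the degree.

In particular, the condition $\delta_1(\cH)\geq(\frac7{16}+\gamma)\binom n2$, under which Bu\ss, H\`an, and Schacht found one loose Hamilton cycle, yields more than $\frac3{32}n^2$ edge-disjoint ones. The constant $\frac3{32}$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

Hypergraphs in this paper are $3$-uniform unless we say otherwise. We treat a hypergraph $\cH$ on a vertex set $V$ as a set of triples and write $uvw$ for $\{u,v,w\}$. For $v\in V$ and $S\subseteq V$ let $\deg(v,S)$ be the number of pairs in $S$ that form an edge with $v$, and let $e(S)$ be the number of edges of the induced subhypergraph $\cH[S]$. The smallest and the largest value of $\deg(v)=\deg(v,V)$ are denoted by $\delta_1(\cH)$ and $\Delta_1(\cH)$. A \emph{loose Hamilton cycle} consists of the edges $v_0v_1v_2,\ v_2v_3v_4,\dots,v_{n-2}v_{n-1}v_0$ for some enumeration $v_0,\dots,v_{n-1}$ of $V$. It has $n/2$ edges, so $n$ must be even.

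K\"uhn and Osthus~\cite{KO} found the asymptotically optimal condition on the degrees of pairs that forces such a cycle. For vertex degrees this was done by Bu\ss, H\`an, and Schacht~\cite{BHS}.

\begin{theorem}\label{thm:BHS}
For every $\gamma>0$ and all sufficiently large even $n$, every $n$-vertex hypergraph $\cH$ with $\delta_1(\cH)>(\frac7{16}+\gamma)\binom n2$ has a loose Hamilton cycle.\qed
\end{theorem}

Han and Zhao~\cite{HZ} then obtained the exact threshold. Let
\[
D_0(n)=\binom{n-1}2-\binom{\lfloor 3n/4\rfloor}2+
\begin{cases}2&\text{if }4\mid n,\\ 1&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:HZ}
For all sufficiently large even $n$, every $n$-vertex hypergraph $\cH$ with $\delta_1(\cH)\geq D_0(n)$ has a loose Hamilton cycle. This fails for $D_0(n)-1$.\qed
\end{theorem}

For extensions to higher uniformity we refer to~\cite{BMSSS,LS}.

For graphs, Nash-Williams~\cite{NW} discovered that Dirac's condition forces linearly many edge-disjoint Hamilton cycles. The number forced by a given minimum degree was determined asymptotically by Christofides, K\"uhn, and Osthus~\cite{CKO}, and exactly for large graphs in~\cite{KLO,CKLOT}. For hypergraphs, approximate decompositions into Hamilton cycles are known under pseudorandomness assumptions~\cite{FK}, and for suitably regular hypergraphs in which all pair degrees exceed $(1/2+\gamma)n$, see~\cite{FKS,JKS}. Under the same condition on pairs, Cheng, Glock, and Lane~\cite{CGL} decomposed regular hypergraphs into perfect matchings. Lang, Piga, and Sanhueza-Matamala~\cite{LPS} decomposed large complete hypergraphs into Hamilton cycles, loose ones included.

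We are not aware of a corresponding result for vertex degrees, beyond what follows by deleting cycles one at a time. That argument and Theorem~\ref{thm:HZ} give $\lfloor (\delta_1(\cH)-D_0(n))/2\rfloor+1$ cycles, which is about $\gamma n^2/4$ in the setting of Theorem~\ref{thm:BHS}. We determine the exact number. Given $n$ and $D$, set
\[
m_a=\frac n2-2a,\qquad t_a=D-\binom{n-1}2+\binom{n-a-1}2,\qquad
f(n,D)=\min_{0\leq a<n/4}\left\lfloor\frac{\lceil (n-a)t_a/3\rceil}{m_a}\right\rfloor,
\]
where $a$ ranges over integers.

\begin{theorem}[Main result]\label{thm:main}
There is an $n_0$ such that for all even $n>n_0$ and all integers $D$ with $D_0(n)\leq D\leq\binom{n-1}2$, every $n$-vertex hypergraph $\cH$ with $\delta_1(\cH)\geq D$ contains $f(n,D)$ edge-disjoint loose Hamilton cycles.
\end{theorem}

A variant of the construction from~\cite{KO,BHS} shows that this is best possible for every $D$.

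\begin{fact}\label{fact:sharp}
For $n$ and $D$ as in Theorem~\ref{thm:main} there is an $n$-vertex hypergraph $\cH$ with $\delta_1(\cH)\geq D$ and without $f(n,D)+1$ edge-disjoint loose Hamilton cycles.
\end{fact}

\begin{proof}
Let $a$ attain the minimum and split $V$ into $A$ and $B$ with $|A|=a$. On $B$ take $\lceil |B|t_a/3\rceil$ edges so that the sum of the squared degrees is minimal. If $\deg(u)\geq\deg(v)+2$, then we could replace $u$ by $v$ in some edge and decrease this sum. Hence all degrees are at least $t_a$. Adding all triples that meet $A$ gives $\delta_1(\cH)\geq D$. At most $2a$ edges of a loose Hamilton cycle meet $A$, so at least $m_a$ of them lie in $B$.
\end{proof}

To describe the size of $f(n,D)$, we define $b\in[3/4,1]$ and $\rho$ for $\delta\in[7/16,1]$ by
\begin{equation}\label{eq:brho}
\begin{aligned}
\delta&=1-3b^2+\tfrac83b^3,&\rho&=\tfrac29b^3&&\text{if }\delta\leq 2/3,\\
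b&=1,&\rho&=\delta/3&&\text{if }\delta\geq2/3.
\end{aligned}
\end{equation}
Thus $\delta=7/16$ corresponds to $b=3/4$ and $\rho=3/32$. The polynomial
\[
\phi(x)=x(\delta-1+x^2)-3\rho(4x-3)
\]
equals $(x-b)^2(x+2b)$ in the first case and $(1-x)(3\delta-x-x^2)$ in the second. Hence
\begin{equation}\label{eq:phi}
\phi(x)\geq0\text{ for }x\in[3/4,1],\text{ with equality exactly at }x=b.
\end{equation}
If $D/\binom n2\to\delta$ and $1-a/n\to x>3/4$, then the term with index $a$ in the definition of $f(n,D)$ is $\big(\rho+\frac{\phi(x)}{3(4x-3)}+o(1)\big)n^2$. Therefore
\begin{equation}\label{eq:f}
f(n,D)\leq(\rho+o(1))n^2,\quad\text{with equality if }\delta>7/16.
\end{equation}

For large $n$, Theorem~\ref{thm:main} has the following special cases.
\begin{itemize}
\item The hypothesis of Theorem~\ref{thm:HZ} forces $\lceil n/4\rceil$ edge-disjoint loose Hamilton cycles.
\item The hypothesis of Theorem~\ref{thm:BHS} forces more than $3n^2/32$ of them.
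\item If $D\geq\frac23\binom{n-1}2$, then $\delta_1(\cH)\geq D$ forces $\lfloor 2D/3\rfloor$ of them. Indeed, here $t_a\geq D-a(n-2)$ implies $(n-a)t_a\geq 2Dm_a$ for all $a$.
\end{itemize}
In the last case the cycles may have to use every edge. Our method gives such decompositions in a wider range.

\begin{theorem}\label{thm:dec}
For every $\gamma>0$ and all sufficiently large even $n$, an $n$-vertex hypergraph in which all vertices have the same degree $D\geq(\frac12+\gamma)\binom n2$ decomposes into loose Hamilton cycles if and only if $3\mid D$.
\end{theorem}

We do not know the optimal constant in Theorem~\ref{thm:dec}. Two disjoint complete hypergraphs of equal order show that it is at least $1/4$.

\section{Proof of the main result}

After an outline, we collect the necessary lemmas in Section~\ref{sec:aux} and deduce Theorems~\ref{thm:main} and~\ref{thm:dec} in Section~\ref{sec:main}.

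\subsection{Outline of the proof}

We argue by contradiction, and so we work with a sequence of hypergraphs whose orders $n$ are even and tend to infinity. Asymptotic notation refers to this sequence and is uniform over vertices, edges, colours, and functions. Implicit constants may depend on the sequence, and all statements are asserted for large $n$. We write $z^+=\max\{z,0\}$ and $\|y\|=\sum_v|y(v)|$. A triple has \emph{type} $ABB$ if it has one vertex in $A$ and two in $B$, and other types are defined likewise.

A \emph{loose path} $v_0v_1\dots v_{2j}$, where $j\geq1$, has the edges $v_{2i-2}v_{2i-1}v_{2i}$ for $i\in[j]$. We call $v_{2i-1}$ the \emph{middle} of this edge and its other two vertices its \emph{joints}. The vertices $v_0$ and $v_{2j}$ are the \emph{ends} of the path, and the others are \emph{inner}. A \emph{path system} is a family of vertex-disjoint loose paths. We index the cycles under construction by \emph{colours} $c\in[r]$.

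For $v\in e$ let $\chi_{e,v}\in\RR^V$ be $1$ at $v$, $1/2$ at the other two vertices of $e$, and $0$ elsewhere. Summing these vectors over the edges of a loose Hamilton cycle and their middles gives the all-ones vector. For $y\colon V\to\RR$ let
\[
\psi_y(e)=\max_{v\in e}\,\langle\chi_{e,v},y\rangle=\frac12\Big(\sum_{v\in e}y(v)+\max_{v\in e}y(v)\Big).
\]
If $\cH$ has $r$ edge-disjoint loose Hamilton cycles, then $\sum_{e\in\cH}\psi_y(e)^+\geq r\sum_vy(v)$. We call $\cH$ \emph{$r$-robust} if this holds with room to spare, that is, if
\begin{equation}\label{eq:robust}
\sum_{e\in\cH}\psi_y(e)^+\geq r\sum_{v\in V}y(v)+\Omega(n^2)\|y\|\qquad\text{for all }y\colon V\to\RR.
\end{equation}

The Stability Lemma (Lemma~\ref{lem:stab}) shows that $\cH$ is $\rho n^2$-robust or resembles the construction of Fact~\ref{fact:sharp}. Treating a degree condition through such a dual inequality follows Alon et al.~\cite{AFHRRS}. The Packing Lemma (Lemma~\ref{lem:pack}) finds the cycles in both situations. In the second one we first cover the atypical vertices by short paths in every colour.

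The main difficulty is that in the second situation every edge inside $B$ may be needed. A vertex can have degree one or two in a loose cycle, and this freedom lets us trade any edge inside $B$ for any other while changing only boundedly many colours. From these trades we build an absorber for edges. This is an instance of the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, in the distributive form due to Montgomery~\cite{M}.

\subsection{Auxiliary lemmas}\label{sec:aux}

The following observation will be used twice.

\begin{fact}\label{fact:osc}
If $\delta_1(\cH)\geq(\frac12+\Omega(1))\binom n2$, then every $y\colon V\to\RR$ satisfies
\[
\sum_{e\in\cH}\psi_y(e)\geq\frac23\sum_v\deg(v)y(v)+\Omega(n^2)\min_{z\in\RR}\|y-z\|.
\]
\end{fact}

\begin{proof}
Let $d(e)$ be the difference between the largest and the smallest value of $y$ on $e$. Then $\psi_y(e)\geq\frac23\sum_{v\in e}y(v)+d(e)/6$. For any two vertices $u$, $v$ there are $\Omega(n^2)$ pairs $P$ with $Pu,Pv\in\cH$, and each satisfies $|y(u)-y(v)|\leq d(Pu)+d(Pv)$. Summing over $u$, $v$, and $P$ gives $6n\sum_ed(e)\geq\Omega(n^2)\sum_u\|y-y(u)\|$.
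\end{proof}

\begin{lemma}[Stability lemma]\label{lem:stab}
Let $\delta\in[7/16,1]$, let $b$ and $\rho$ be given by~\eqref{eq:brho}, and suppose $\delta_1(\cH)\geq(\delta-o(1))\binom n2$. After passing to a subsequence, either $\cH$ is $\rho n^2$-robust, or there is a set $B_0\subseteq V$ with
\[
|B_0|=(b+o(1))n\qquad\text{and}\qquad e(B_0)\leq\big(\rho(4b-3)/2+o(1)\big)n^3.
\]
\end{lemma}

\begin{proof}
If $\cH$ is not robust, then along a subsequence there are functions $y\neq0$ with
\[
0\leq\sum_e\psi_y(e)^+\leq\rho n^2\sum_vy(v)+o(n^2)\|y\|.
\]
In particular, $\sum_vy(v)\geq-o(\|y\|)$. So we may assume that $\|y^+\|=n$, that $\|y-y^+\|/n\to\nu\in[0,1]$, and that $B_0=\{v\colon y(v)\geq0\}$ satisfies $|B_0|/n\to\beta=1-\alpha$. Then
\begin{equation}\label{eq:upper}
\sum_e\psi_y(e)^+\leq(\rho(1-\nu)+o(1))n^3.
\end{equation}

Let $\xi_1,\xi_2,\xi_3$ be the values of $y$ at three independent uniformly random vertices, and put
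\[
\psi=\frac12\Big(\sum_i\xi_i+\max_i\xi_i\Big),\qquad\Lambda=\frac23\sum_i\xi_i^+,\qquad\Pi=(\Lambda-\psi^+)^+=\min\{\Lambda,\Lambda-\psi\}^+.
\]
Since $\psi^+\geq\Lambda-\Pi$ and $\Pi\geq0$, the degree condition gives
\begin{equation}\label{eq:lower}
\sum_e\psi_y(e)^+\geq\frac23\sum_v\deg(v)y^+(v)-\frac{n^3}6\EE\Pi\geq\Big(\delta-\frac12\EE\Pi-o(1)\Big)\frac{n^3}3.
\end{equation}

Let $s$ be the sum of the non-negative $\xi_i$, and let $-z$ be the sum of the negative ones. If none or all of the $\xi_i$ are negative, then $\Pi=0$. If exactly one is negative, then $\Lambda-\psi\leq z/2-s/12$, so $\frac19\Lambda+\frac89(\Lambda-\psi)\leq\frac49z$ and
\begin{equation}\label{eq:oneneg}
\Pi\leq\min\{\tfrac23s,\tfrac49z\}.
\end{equation}
If exactly two are negative, then $\Lambda-\psi=z/2-s/3$, so $\frac13\Lambda+\frac23(\Lambda-\psi)=\frac13z$ and $\Pi\leq\min\{\frac23s,\frac13z\}$. The expectation of a minimum is at most the minimum of the expectations. Hence $\frac12\EE\Pi\leq g(\alpha)+o(1)$, where
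\[
g(\alpha)=\min\{2\alpha\beta,\tfrac23\nu\beta^2\}+\min\{\alpha^2,\nu\alpha\beta\}.
\]

Put $x=3/(3+\nu)\in[3/4,1]$. We claim that $g(\alpha)\leq1-x^2$, and that for $\nu>0$ equality forces $\beta=x$. This is clear for $\nu=0$. For $\nu>0$ let $\alpha_1=\nu/(3+\nu)=1-x$ and $\alpha_2=\nu/(1+\nu)$. On $[0,\alpha_1]$ the function $g=1-\beta^2$ is strictly increasing. On $[\alpha_1,\alpha_2]$ it equals $\frac23\nu\beta^2+\alpha^2$ and is convex. On $[\alpha_2,1]$ it equals $\nu(\beta-\beta^2/3)$ and is decreasing. The claim now follows from
\[
g(\alpha_1)-g(\alpha_2)=\frac{\nu(6+\nu)}{(3+\nu)^2}-\frac{\nu(2+3\nu)}{3(1+\nu)^2}=\frac{4\nu^3}{3(1+\nu)^2(3+\nu)^2}>0.
\]

As $1-\nu=(4x-3)/x$, the bounds~\eqref{eq:upper} and~\eqref{eq:lower} yield
\[
0\geq\delta-g(\alpha)-3\rho(1-\nu)=\big(1-x^2-g(\alpha)\big)+\phi(x)/x.
\]
By~\eqref{eq:phi} both terms vanish. So $x=b$, and $\frac12\EE\Pi=g(\alpha)+o(1)$.

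Let $y^*$ be $1/b$ on $B_0$ and $-3/b$ elsewhere. We show that $\beta=b$ and $\|y-y^*\|=o(n)$. If $\nu=0$, then $b=1$, $\delta\geq2/3$, and $\rho=\delta/3$. In this case~\eqref{eq:upper} and Fact~\ref{fact:osc}, applied to $y^+$, give $\min_z\|y^+-z\|=o(n)$. Hence $\|y-1\|=o(n)$, which suffices.

If $\nu>0$, then $\beta=b<1$. Condition on the event $\xi_1,\xi_2\geq0>\xi_3$, which has probability $\Omega(1)$. The $\xi_i$ remain independent, and their means tend to $1/b$, $1/b$, and $-3/b$. The two terms in the minimum in~\eqref{eq:oneneg} thus have asymptotically the same expectation. So does the minimum itself, because our bound on $\EE\Pi$ is asymptotically tight. It follows that $\EE|\frac23(\xi_1+\xi_2)+\frac49\xi_3|=o(1)$. By Jensen's inequality $\EE|\xi_i-\EE\xi_i|=o(1)$ for each $i$, which is what we wanted.

Finally, $\psi_{y^*}(e)=2/b$ for all $e\subseteq B_0$. Thus~\eqref{eq:upper} gives $2e(B_0)/b\leq(\rho(4b-3)/b+o(1))n^3$.
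\end{proof}

The next two statements serve to distribute edges among the colours.

\begin{fact}\label{fact:hall}
Consider a bipartite graph with classes $P$ and $[r]$, where $|P|\leq r$. Suppose that every vertex of $P$ has at most $p$ non-neighbours in $[r]$, every vertex of $[r]$ has at most $q$ non-neighbours in $P$, and $p+q\leq r$. Then some matching covers $P$.
\end{fact}

\begin{proof}
A non-empty subset of $P$ has at least $r-p\geq q$ neighbours, and a subset of size greater than $q$ has $r$ neighbours. So Hall's theorem applies.
\end{proof}

\begin{lemma}[Pairing lemma]\label{lem:pairs}
Let $j\geq8$ and $t\geq2$. Every hypergraph on $3j+1$ vertices with minimum vertex degree at least $t$ contains $\lfloor\lceil(3j+1)t/3\rceil/2\rfloor$ disjoint pairs of edges such that the two edges of each pair share at most one vertex.
\end{lemma}

\begin{proof}
Take a largest family of such pairs, say $s$ of them, and let $Q$ be the set of unpaired edges. We are done if $|Q|\leq1$ or if $s\geq(3j+1)t/6+1$. Any two edges of $Q$ share two vertices.

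Suppose that $2\leq|Q|\leq4$, and fix distinct $e,e'\in Q$. Every chosen pair has an edge that shares two vertices with $e$ or $e'$, since otherwise these four edges would form two pairs. Summing the degrees outside $e\cup e'$ gives $t(3j-3)\leq4s+4$, which suffices.

If $|Q|\geq5$, then all edges of $Q$ contain a common pair $uv$. An edge not containing $uv$ shares two vertices with at most two edges of $Q$. By maximality, every chosen pair therefore has an edge containing $uv$. So at most $s$ edges do not contain $uv$, and $3s\geq(t-1)(3j-1)$. For $t\geq3$ this gives $s\geq(3j+1)t/6+1$. For $t=2$ it gives $s\geq j$, which is the required number.
\end{proof}

We turn to the central lemma. Let $|V|=n$, let $r=\Theta(n^2)$, and let $\cG$ be a hypergraph on a set $W\subseteq V$. Suppose $W$ is partitioned into $A$ and $B$ so that all edges have type $ABB$ or $BBB$. An edge of a path or cycle is \emph{proper} if its middle lies in $B$, and a path is proper if all its edges are. Let $\omega$ be $1$ on $B$ and $-3$ on $A$, and write $\omega(S)=\sum_{v\in S}\omega(v)$. For a path system $\cF$ on $V$ in which all vertices of $V\setminus W$ are inner, put
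\[
\kappa(\cF)=\tfrac12\,\omega\big(W\setminus V(\cF)\big)+\tfrac14\,\omega\big(\{\text{ends of }\cF\}\big).
\]
This is an integer, as it differs from $n/2-|\cF|$ by $2$ for each uncovered vertex of $A$ and by $1$ for each end in $A$. Adding a proper edge lowers $\kappa$ by one if the edge lies in $B$, and leaves $\kappa$ unchanged otherwise. So any extension of $\cF$ to a loose Hamilton cycle by proper edges of $\cG$ adds exactly $\kappa(\cF)$ edges inside $B$.

Path systems $\cF_1,\dots,\cF_r$ of arbitrary triples from $V$ are called \emph{frames} if each has $o(n)$ vertices, every vertex of $V\setminus W$ is inner in all of them, and every vertex of $W$ lies in $o(n^2)$ of them. If $W=V$, then the frames may be empty.

\begin{lemma}[Packing lemma]\label{lem:pack}
Let $\cF_1,\dots,\cF_r$ be frames and suppose that one of the following holds.
\begin{itemize}
\item[(R)] $B=V$, $\delta_1(\cG)\geq(\frac7{16}-o(1))\binom n2$, and $\cG$ is $r$-robust.
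\item[(D)] $A=\varnothing$, $r\geq(\frac16+\Omega(1))n^2$, and every vertex of $\cG$ has degree $\frac32r+o(n^2)$.
\item[(S)] For some fixed $b\in[3/4,1)$ we have $|B|=(b+o(1))n$ and $r\leq(b^2/4-\Omega(1))n^2$. Every vertex lies in $o(n^2)$ non-edges of type $ABB$, and $\deg(v,B)=\frac{3(4b-3)}{2b}r+o(n^2)$ for all $v\in B$.
\end{itemize}
In cases {\rm(D)} and {\rm(S)} suppose also that $\sum_c\kappa(\cF_c)=|\cG[B]|$, and in case {\rm(S)} with $b=3/4$ that $\kappa(\cF_c)=0$ for all $c$. Then there are pairwise disjoint $\cC_1,\dots,\cC_r\subseteq\cG$ such that each $\cF_c\cup\cC_c$ is a loose Hamilton cycle on $V$.
\end{lemma}

The letters stand for robust, dense, and split. We prove Lemma~\ref{lem:pack} in Section~\ref{sec:pack}.

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
A decomposition consists of $r=2D/3$ cycles, so $3\mid D$ is necessary. If $3\mid D$, then case (D) of Lemma~\ref{lem:pack} applies with empty frames.
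\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there is a sequence of counterexamples $\cH$. We may assume $D/\binom n2\to\delta\in[7/16,1]$. Put $r_0=f(n,D)$ and apply Lemma~\ref{lem:stab}. If $\cH$ is $\rho n^2$-robust, then by~\eqref{eq:f} it is $r$-robust for $r=\max\{r_0,\lfloor\rho n^2\rfloor\}$, and case (R) of Lemma~\ref{lem:pack} gives a contradiction. So we obtain a set $B_0$, and we put
\[
r=\max\{r_0,\lfloor n^2/100\rfloor\}.
\]
Then $r\leq(\rho+o(1))n^2$. If $b>3/4$, then $r=r_0=(\rho+o(1))n^2$.

For a partition of $V$ into $A$ and $B$, the \emph{excess} of $v\in B$ is $\ex(v)=\deg(v,B)-t_{|A|}$. It is at least the number of non-edges that contain $v$ and meet $A$. If $B$ differs from $B_0$ in $o(n)$ vertices, then $\phi(b)=0$ shows that
\begin{equation}\label{eq:t}
t_{|A|}=\frac{3(4b-3)}{2b}\,r+o(n^2)\leq1.5r+o(n^2)\qquad\text{and}\qquad\sum_{v\in B}\ex(v)=o(n^3).
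\end{equation}
Taking $B=B_0$, we see that all but $o(n)$ vertices of $B_0$ have $\deg(v,B_0)\leq1.6r$. Also, all but $o(n)$ vertices outside $B_0$ have $\deg(v,B_0)\geq2.2r$. This is vacuous for $b=1$ and follows from $b^2/2\geq9\rho/4$ for $b<1$. Hence~\eqref{eq:t} applies to the partition
\[
A=\{v\colon\deg(v,B_0)\geq2.1r\},\qquad B=V\setminus A,
\]
which we now fix. Write $t=t_{|A|}$ and $m=m_{|A|}=(4b-3)n/2+o(n)$.

Let $\theta\to0$ slowly. Let $X$ consist of all $v\in B$ with $\ex(v)\geq\theta n^2$ and all $v\in A$ with $\deg(v,B)\leq\binom{|B|}2-\theta n^2$. If $b=1$, then we put all of $A$ into $X$. By~\eqref{eq:t} we can choose $\theta$ so that $|X|=o(\theta n)$, and so that $|m|=o(\theta n)$ if $b=3/4$. Set $A'=A\setminus X$, $B'=B\setminus X$, and $W=V\setminus X$. Note that every vertex of $W$ lies in at most $|X|n=o(n^2)$ triples meeting $X$.

An edge containing $v\in X$ is \emph{clean} if it has type $vB'B'$, or if $v\in B$ and it has type $vA'B'$. Every $v\in X\cap A$ lies in at least $2.1r-o(n^2)$ clean edges. Every $v\in X\cap B$ lies in at least
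\begin{equation}\label{eq:clean}
\big(\delta-(1-b)^2-o(1)\big)\frac{n^2}2=\Big(\frac32\rho+b(1-b)^2-o(1)\Big)n^2
\end{equation}
clean edges.

For $v\in X\cap B$ let $\cK_v$ consist of all edges of type $vB'B'$, or of $\lfloor1.95r\rfloor$ of them if there are more. Then
\[
\deg(v,B)-|\cK_v|\leq\max\big\{|X|n,\ \deg(v,B)-\lfloor1.95r\rfloor\big\}\leq\ex(v)/3,
\]
because $|X|n=o(\theta n^2)$ and $\frac23\deg(v,B)+\frac13t\leq1.9r+o(n^2)$. Consequently $\cK=\cH[B']\cup\bigcup_v\cK_v$ has at least $e(B)-\frac13\sum_{v\in B}\ex(v)=|B|t/3$ edges. By the definition of $f$,
\begin{equation}\label{eq:K}
|\cK|\geq\lceil|B|t/3\rceil\geq r_0m\qquad\text{if }m>0.
\end{equation}

\smallskip\noindent\emph{Case 1: $b>3/4$.}
For $v\in X\cap A$ fix a list of $2r$ clean edges at $v$. For $v\in X\cap B$ let the list be $\cK_v$, extended to $r$ clean edges if it is shorter. This is possible by~\eqref{eq:clean}, and the added edges have type $vA'B'$.

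We treat the lists in turn. The first $r$ edges of a list are given to distinct colours, and then so are the remaining ones. An edge may go to a colour only if its two vertices in $W$ are new for that colour. This excludes at most $2|X|n$ colours for each edge and at most $4|X|n$ edges for each colour, so Fact~\ref{fact:hall} provides the assignments.

In each colour, a vertex $v\in X$ now lies in one or two edges, and in two if $v\in A$. We make $v$ the middle of its edge or the common joint of its two edges, and we make all vertices from $A'$ ends. This yields frames $\cF_1,\dots,\cF_r$ with no middle in $A$. As $|B|-3|A|=2m$, the counting rule for $\kappa$ shows that $\kappa(\cF_c)=m-|\cF_c[B]|$. By~\eqref{eq:K},
\[
\sum_c\kappa(\cF_c)=rm-\sum_v|\cK_v|\leq e(B'),
\]
and the two sides differ by $o(n^3)$. Let $\cG$ consist of all edges of type $A'B'B'$ and a random set of $\sum_c\kappa(\cF_c)$ edges of $\cH[B']$. With high probability all degrees in $\cG[B']$ are $t+o(n^2)$. Lemma~\ref{lem:pack} applies to $\cG$, $A'$, and $B'$, with (D) if $b=1$ and with (S) otherwise. It yields $r_0$ edge-disjoint loose Hamilton cycles in $\cH$, a contradiction.

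\smallskip\noindent\emph{Case 2: $b=3/4$.}
Now every vertex of $B'$ has degree $o(n^2)$ in $\cH[B]$. We place all necessary edges inside $B$ into the frames.

\begin{claim}\label{claim:start}
There are path systems $\cF_1,\dots,\cF_r$, each consisting of $m^+$ triples in $B$, such that the first $r_0$ of them are edge-disjoint subhypergraphs of $\cH$, and every vertex of $B'$ lies in $o(n^2)$ of them. Moreover, if $r>n^2/100$, then no vertex of $X$ is an end, and each lies in two triples of $\cF_c$ for at most $0.975r$ colours $c$.
\end{claim}

\begin{proof}
We may assume $m\geq1$, so that $t>0$. Suppose first that $m\leq2$ and $r_0<r$, whence $r\leq n^2/100$. If $m=1$, we take $r_0$ edges of $\cK$. If $m=2$, then $4\mid n$, $|B|=3n/4+1$, and $t\geq2$, and Lemma~\ref{lem:pairs} supplies $r_0$ suitable pairs of edges in $\cH[B]$. Each remaining colour receives $m$ disjoint random triples from $B'$.

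In all other cases $|\cK|\geq rm$. For $r=r_0$ this is~\eqref{eq:K}. If $m\geq3$, then $|A|=\lceil n/4\rceil-1-j$ for some $j\geq1$. Hence $m\leq4j$ and $t\geq j\lfloor3n/4\rfloor$, so that $|B|t/3\geq mn^2/100$, which together with~\eqref{eq:K} gives the bound.

List the edges of $\cH[B']$ in random order, followed by the sets $\cK_v$ one after another. Cut the first $rm$ edges into $m$ consecutive batches of size $r$. We match each batch in turn to the colours. An edge $e$ may not go to colour $c$ if
\begin{itemize}
\item[(i)] a vertex of $e\cap B'$ already occurs in colour $c$, or
\item[(ii)] $e\in\cK_v$ and colour $c$ already has two edges of $\cK_v$.
\end{itemize}
Rule (i) excludes $o(n^2)$ colours for each edge. We check that it also excludes only $o(n^2)$ edges of the batch for each colour. Since $|\cK_v|\geq\theta n^2/2$, a batch meets $O(1/\theta)$ sets $\cK_v$, and $O(mn/\theta)=o(n^2)$ of their edges are excluded. Suppose that the edges of $\cH[B']$ occur in the first $m'$ batches, and let $\Delta=\Delta_1(\cH[B'])=o(n^2)$. Each batch contains at most a proportion $2/m'$ of these edges. By Chernoff's inequality we may assume that every vertex lies in at most $4\Delta/m'+n$ of them in each batch. During these batches a colour has at most $3m'$ vertices, so it excludes at most $12\Delta+3mn=o(n^2)$ such edges.

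Rule (ii) matters only if some $\cK_v$ fills the previous batch and has $s_1$ edges before it and $s_2$ edges in the current batch. Then $s_1+s_2\leq0.95r$. The rule excludes at most $s_1$ colours for each edge and at most $s_2$ edges for each colour. So Fact~\ref{fact:hall} applies to every batch. We make each vertex of $X$ that occurs in a colour a middle or a common joint. The last assertion follows from $|\cK_v|\leq1.95r$.
\end{proof}

Next we make every $v\in X$ inner in every $\cF_c$ by adding unused clean edges whose other vertices are new for the colour. If $v\in A$, we add two edges with common joint $v$. If $v\in B$ is uncovered, we add one edge with middle $v$. If $v\in B$ is an end, we add one edge with joint $v$. Vertices from $A'$ become ends.

At most $2r$ edges at $v$ are used in total, and at most $1.975r$ if $v\in B$ and $r>n^2/100$. The bound~\eqref{eq:clean} is now $(3/16-o(1))n^2\geq2r-o(n^2)$. So $\Omega(n^2)$ clean edges at $v$ are always unused. Only $o(n^2)$ of them meet the current colour in $W$, and the edges can be chosen greedily.

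At this point $\kappa(\cF_c)=m-|\cF_c[B]|$ lies between $-\zeta n$ and $0$, for some $\zeta\to0$ with $\zeta\geq 1/n$. We add to $\cF_c$ another $-\kappa(\cF_c)$ unused edges of type $A'B'B'$, each as a separate path with its middle in $A'$. Each of them raises $\kappa$ by one. We choose them greedily, avoiding the $O(\sqrt\zeta n)$ vertices that already lie in $\sqrt\zeta n^2$ such edges. The result is a family of frames with $\kappa(\cF_c)=0$ for all $c$.

Let $\cG$ consist of the unused edges of type $A'B'B'$. Case (S) of Lemma~\ref{lem:pack} applies, and the first $r_0$ colours give edge-disjoint loose Hamilton cycles in $\cH$. This contradiction completes the proof.
\end{proof}

\section{Proof of the Packing Lemma}\label{sec:pack}

In this section we assume the hypotheses of Lemma~\ref{lem:pack}. Let $E_0$ be the set of edges that have to be used, so $E_0=\varnothing$ in case (R) and $E_0=\cG[B]$ otherwise. We write (S$_0$) for case (S) with $b=3/4$, where $E_0=\varnothing$, and (S$_1$) for case (S) with $b>3/4$. In cases (D) and (S$_1$) every vertex of $B$ lies in $\Omega(n^2)$ edges of $E_0$.

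We fix constants
\[
1\gg\mu\gg\eta\gg\sigma\gg1/L,
\]
chosen from left to right, where $1/\eta$ and $L$ are integers. Implicit constants do not depend on these four parameters, except in terms written $O_L(\cdot)$, which may depend on all of them.

In Section~\ref{sec:tiling} we cover almost everything by long paths. In Section~\ref{sec:res} we close the cycles with reserved edges, and in Section~\ref{sec:abs} we absorb the reserved edges of $E_0$ that are left over. Section~\ref{sec:end} combines these steps.

\subsection{Fractional tilings and long paths}\label{sec:tiling}

For $y\colon W\to\RR$ let $\psi(e)=\max_{v\in e\cap B}\langle\chi_{e,v},y\rangle$ and
\[
\Phi(y)=\sum_{e\in E_0}\psi(e)+\sum_{e\in\cG\setminus E_0}\psi(e)^+.
\]
In cases (D) and (S) we call $y$ \emph{reduced} if $\|y\|\leq\|y-z\omega\|$ for all $z\in\RR$. In case (R) every $y$ counts as reduced.

\begin{proposition}\label{prop:dual}
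Every reduced $y$ satisfies $\Phi(y)\geq r\sum_vy(v)+\Omega(n^2)\|y\|$.
\end{proposition}

\begin{proof}
In case (R) this is~\eqref{eq:robust}, and in case (D) it follows from Fact~\ref{fact:osc}. In case (S) let $\ell(e)\leq\psi(e)$ be the average of $\langle\chi_{e,v},y\rangle$ over $v\in e\cap B$. Thus $\ell(e)=\frac23\sum_{v\in e}y(v)$ for $e\subseteq B$, and $\ell(uvv')=\frac12y(u)+\frac34(y(v)+y(v'))$ for $u\in A$ and $v,v'\in B$. The number $\lambda=4r/|B|^2$ is bounded away from $0$ and $1$, and
\[
\Phi(y)\geq\sum_{e\in E_0}\ell(e)+\lambda\sum_{e\in\cG\setminus E_0}\ell(e)+\min\{\lambda,1-\lambda\}\sum_{e\in\cG\setminus E_0}|\ell(e)|.
\]
Up to $o(n^2)$, the coefficient of $y(v)$ in the first two terms is $\lambda|B|^2/4=r$ for $v\in A$, and $\frac{4b-3}br+\frac{3(1-b)}br=r$ for $v\in B$.

Up to $o(n^2)\|y\|$, the last sum is $\frac12|A||B|^2\,\EE|\ell|$, where $\ell=\ell(uvv')$ for independent uniformly random $u\in A$ and $v,v'\in B$. Let $y_A$ and $y_B$ be the means of $y$ on $A$ and $B$. By Jensen's inequality, $\EE|\ell|\geq|\EE\ell|=|y_A+3y_B|/2$ and
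\[
2\EE|\ell|\geq\EE|\ell-\EE\ell|\geq\max\big\{\tfrac12\EE|y(u)-y_A|,\ \tfrac34\EE|y(v)-y_B|\big\}.
\]
Hence $\|y\|\leq\|y-y_B\omega\|=O(n)\EE|\ell|$, and the proposition follows.
\end{proof}

\begin{proposition}\label{prop:frac}
Let $V^*\subseteq W$, let $w\colon\cG\to[0,\infty)$ vanish outside $\cG[V^*]$, and let $g\colon V^*\to\RR$. Suppose that
\[
\sum_{e\in\cG\colon v\in e}|w(e)-1/r|\leq\mu\quad\text{and}\quad|g(v)-1|\leq\mu\qquad\text{for all }v\in V^*.
\]
In cases {\rm(D)} and {\rm(S)} suppose also that $\sum_{v\in V^*}g(v)\omega(v)=2\sum_{e\in E_0}w(e)$. Then there are $x(e,v)\geq0$, for $e\in\cG[V^*]$ and $v\in e\cap B$, such that with $x(e)=\sum_vx(e,v)$ we have
\[
\sum_{e,v}x(e,v)\chi_{e,v}=g,\qquad x(e,v)\geq\frac\mu3x(e),\qquad x(e)\leq w(e),
\]
and $x(e)=w(e)$ for $e\in E_0$.
\end{proposition}

\begin{proof}
The vectors $\sum x(e,v)\chi_{e,v}$ that arise when $x$ satisfies all conditions but the first form a non-empty compact convex set $K\subseteq\RR^{V^*}$. If $g\notin K$, then some $y\in\RR^{V^*}$ satisfies $\langle g,y\rangle>\max_{k\in K}\langle k,y\rangle$. In cases (D) and (S) we have $\langle k,\omega\rangle=\langle g,\omega\rangle$ for all $k\in K$. So there we may subtract a multiple of $\omega$ from $y$ to minimise its norm on $V^*$.

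Extended by zero to $W$, the function $y$ is reduced. We have $|\psi(e)|\leq\sum_{v\in e}|y(v)|$, and the restriction $x(e,v)\geq\mu x(e)/3$ costs at most $\mu w(e)\sum_{v\in e}|y(v)|$ on the edge $e$. By Proposition~\ref{prop:dual},
\[
\max_{k\in K}\langle k,y\rangle\geq\Phi(y)/r-O(\mu)\|y\|\geq\sum_vy(v)+\mu\|y\|\geq\langle g,y\rangle,
\]
a contradiction.
\end{proof}

We round these weights with the following case of a theorem of Ehard, Glock, and Joos~\cite[Theorem~1.2]{EGJ}.

\begin{theorem}\label{thm:EGJ}
For every $k\geq2$ there is an $\varepsilon>0$ such that the following holds for large $\Delta$. Let $\cN$ be a $k$-uniform hypergraph with at most $\exp(\Delta^{\varepsilon^2})$ edges, vertex degrees at most $\Delta$, and pair degrees at most $\Delta^{1/2}$. Given at most $\exp(\Delta^{\varepsilon^2})$ functions $\tau\colon\cN\to[0,2]$ with total weight $\tau(\cN)\geq2\Delta^{3/2}$, there is a matching $M\subseteq\cN$ with $\tau(M)=(1\pm\Delta^{-\varepsilon})\tau(\cN)/\Delta$ for each of them.\qed
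\end{theorem}

To pass from weights on edges to weights on paths we use random walks, as was done for tight cycles in~\cite{JK,JKS}.

\begin{lemma}[Tiling lemma]\label{lem:tiling}
Let $\cG_1\subseteq\cG$ satisfy $\Delta_1(\cG\setminus\cG_1)=O(\eta)n^2$, and put $E_1=E_0\cap\cG_1$. Let $V_1,\dots,V_r\subseteq W$ be sets, each missing $O(\eta)n$ vertices of $W$, such that every vertex of $W$ is missed by $O(\eta)n^2$ of them. Suppose that $\sum_c\omega(V_c)=2|E_1|+o(n^3)$ if $E_0\neq\varnothing$, and that $\omega(V_c)=o(n)$ for all $c$ in case {\rm(S$_0$)}. Then there are edge-disjoint systems $\cM_c\subseteq\cG_1[V_c]$ of proper paths such that
\begin{itemize}
\item[(a)] for every $c$, all but $O(n/L)$ vertices of $V_c$ are inner in $\cM_c$,
\item[(b)] every vertex $v$ is inner in $\cM_c$ for all but $O(n^2/L)$ of the colours with $v\in V_c$,
\item[(c)] $\Delta_1(E_1\setminus\bigcup_c\cM_c)=O(n^2/L)$.
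\end{itemize}
\end{lemma}

\begin{proof}
We first share the edges among the colours. For $e\in\cG_1[V_c]$ let
\[
w_c(e)=1/|\{c'\colon e\subseteq V_{c'}\}|=(1+O(\eta))/r,
\]
and let $w_c(e)=0$ for all other edges. In case (R) put $g_c=1$. In case (S$_0$) let $g_c$ be $1$ on $B$ and $|V_c\cap B|/(3|V_c\cap A|)$ on $A$. If $E_0\neq\varnothing$, let $g_c$ be the constant $2|E_1|/\sum_{c'}\omega(V_{c'})$. In all cases $g_c=1+o(1)$.

If $E_0\neq\varnothing$, the weights need a correction. The numbers $d_c=g_c\omega(V_c)/2-\sum_{e\in E_1}w_c(e)$ sum to zero. Moreover $d_c=O(\eta)n$, since both terms are $\omega(W)/2+O(\eta)n$. Let $N_{cc'}=\Omega(n^3)$ be the number of edges of $E_1$ inside $V_c\cap V_{c'}$. For every $e\in E_1$ inside $V_c$ add
\[
\sum_{c'\colon e\subseteq V_{c'}}\frac{d_c-d_{c'}}{rN_{cc'}}=\frac{O(\eta)}r
\]
to $w_c(e)$. This preserves $\sum_cw_c(e)=1$ and increases $\sum_{e\in E_1}w_c(e)$ by $d_c$.

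Now Proposition~\ref{prop:frac} applies to $V_c$, $w_c$, and $g_c$ and yields weights $x_c$. They satisfy $x_c(e)=O(n^{-2})$ and $\sum_cx_c(e)\leq1$, with equality on $E_1$.

Fix a colour $c$. A \emph{step} is an ordered triple $(u,v,u')$ with $uvu'\in\cG_1[V_c]$ and $v\in B$. Put $p(u,v,u')=x_c(uvu',v)/2$ and $\pi(u)=\sum_{v,u'}p(u,v,u')$. Then $\pi(u)+\sum_ex_c(e,u)=g_c(u)$, where the sum is empty for $u\in A$. Every edge containing $u$ has a vertex of $B$ other than $u$, so $\pi(u)\geq\frac\mu6\sum_{e\ni u}x_c(e)\geq\mu/7$. To a walk with steps $(u_{i-1},v_i,u_i)$, $i\in[L]$, we give the weight
\[
\frac1{L+2}\cdot\frac{\prod_{i=1}^Lp(u_{i-1},v_i,u_i)}{\prod_{i=1}^{L-1}\pi(u_i)}.
\]
Since $p$ is invariant under reversal, the walks whose $i$th step is $(u,v,u')$ have total weight $p(u,v,u')/(L+2)$. Given that step, the rest of the walk is generated in both directions with transition probabilities $p/\pi$. A transition from a joint $u$ contains a given vertex $z\neq u$ with probability at most $\sum_{e\supseteq\{u,z\}}x_c(e)/\pi(u)=O_L(1/n)$. Hence, given any one step, the walk repeats a vertex with probability $O_L(1/n)$. We discard the walks that do. The remaining ones are proper paths.

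Form an auxiliary $(3L+2)$-uniform hypergraph with one edge for each of these paths in each colour $c$. This edge consists of the $L$ edges of the path, the pairs $(c,v)$ for its $2L+1$ vertices $v$, and one private vertex. The total weight at $e\in\cG_1$ is at most $\frac L{L+2}\sum_cx_c(e)\leq1$, and at $(c,v)$ it is at most $\frac{L+1}{L+2}g_c(v)\leq1$. By the bounds on $x_c(e)$ and on the transitions, the total weight at any two auxiliary vertices is $O_L(1/n)$.

We consider three kinds of functions $\tau$ on the auxiliary edges.
\begin{itemize}
\item For each colour $c$, the indicator that the path has colour $c$. Its weighted sum is $(1+o(1))|V_c|/(2L+4)$.
\item For each $v\in W$, the indicator that $v$ is inner in the path. Its weighted sum is at least $(\frac{L-1}{L+2}-o(1))|\{c\colon v\in V_c\}|$.
\item If $E_0\neq\varnothing$, then for each $v\in B$ the number of edges of the path that belong to $E_1$ and contain $v$. Its weighted sum is $\frac L{L+2}-o(1)$ times the degree of $v$ in $E_1$.
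\end{itemize}
All these sums are at least $n/(3L)$. Keep each auxiliary edge independently with probability $\sqrt n$ times its weight. By Chernoff's inequality, with high probability the degrees are at most $\Delta=n^{1/2}+n^{1/3}$, the pair degrees are at most $n^{1/4}$, and the total of each $\tau$ is $(1+o(1))\Delta$ times its weighted sum. Theorem~\ref{thm:EGJ} yields a matching, and we let $\cM_c$ consist of its paths of colour $c$. As every path has $2L-1$ inner vertices, the three kinds of functions give (a), (b), and (c).
\end{proof}

\subsection{Closing the cycles}\label{sec:res}

A hypergraph on $u$ vertices is \emph{$\beta$-extremal} if some $\lfloor3u/4\rfloor$ of its vertices span at most $\beta u^3$ edges. Parts (a) and (b) of the next lemma are due to Bu\ss, H\`an, and Schacht~\cite[Lemmas~7 and~6]{BHS}, and part (c) is due to Han and Zhao. We quote all three in the form given in~\cite[Lemmas~2.1--2.3]{HZ}.

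\begin{lemma}\label{lem:known}
For $0<\gamma,\alpha\leq10^{-14}$ there is a $p$ such that every hypergraph with a sufficiently large number $u$ of vertices and minimum vertex degree at least $\frac{13}{32}\binom u2$ has the following properties.
\begin{itemize}
\item[(a)] There is a loose path $\cP$ on at most $\gamma u$ vertices such that for every set $S$ of at most $\gamma^3u$ other vertices with $|S|$ even, some loose path with the same ends has vertex set $V(\cP)\cup S$.
\item[(b)] There is a set $R$ of at most $\gamma u$ vertices such that any $k\leq\gamma^3u/12$ disjoint pairs of vertices are the pairs of ends of $k$ vertex-disjoint loose paths with two edges and with all inner vertices in $R$.
\item[(c)] If the minimum vertex degree is at least $(\frac7{16}-\gamma)\binom u2$ and the hypergraph is not $2050\gamma$-extremal, then at most $p$ vertex-disjoint loose paths cover all but at most $\alpha u$ vertices.\qed
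\end{itemize}
\end{lemma}

We also use a theorem of Daykin and H\"aggkvist~\cite{DH}: a $4$-partite $4$-uniform hypergraph with classes of size $k$ and all vertex degrees at least $3k^3/4$ has a perfect matching.

\begin{lemma}[Reservoir lemma]\label{lem:res}
There are $\cR\subseteq\cG$ and sets $U_1,\dots,U_r\subseteq W$ with the following properties.
\begin{itemize}
\item[(a)] $\Delta_1(\cR)\leq\eta^2n^2$ and $|\cR\cap E_0|\geq\eta^2|E_0|/3$.
\item[(b)] $|U_c|\leq2\eta^4n$, and every vertex lies in at most $2\eta^4r$ of the sets $U_c$. Moreover, $\omega(U_c)\geq\mu^2\eta^4n$ if $E_0\neq\varnothing$, and $\omega(U_c)=o(n)$ in case {\rm(S$_0$)}.
\item[(c)] For each $c$ let $\cQ_c$ be a path system consisting of $\cF_c$ and of proper paths in $\cG$ that avoid $U_c$. Call $v\in W\setminus U_c$ \emph{open} in colour $c$ if it is not inner in $\cQ_c$. Suppose that every colour has $O(\sigma)n$ open vertices and every vertex is open in $O(\sigma)n^2$ colours. Then the $\cQ_c$ extend to loose Hamilton cycles on $V$ by pairwise disjoint sets of proper edges from $\cR$.
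\end{itemize}
\end{lemma}

\begin{proof}
Take $\eta^{-6}$ independent random partitions of $W$ into $\eta^{-4}$ classes, each vertex choosing its class uniformly and independently. Call the $\eta^{-10}$ classes \emph{cells}, and let $\cR$ consist of the edges that lie inside a cell. To a cell $P$ we assign a \emph{reservoir} $U\subseteq P$. In case (S$_1$) it consists of $P\cap A$ and $\lceil(3+\mu)|P\cap A|\rceil$ random vertices of $P\cap B$. In the other cases $U=P$. Distribute the colours as evenly as possible among the cells, and let $U_c$ be the reservoir of the cell of $c$.

The number of cells is bounded. By McDiarmid's inequality we may therefore assume that the sizes, degrees, and edge counts used below, in cells, reservoirs, and their pairwise intersections, are within $o(n)$, $o(n^2)$, and $o(n^3)$ of their expectations. An edge lies in $\cR$ with probability $1-(1-\eta^8)^{\eta^{-6}}\in[\eta^2/2,\eta^2]$. This gives (a), and (b) is immediate from the construction.

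\begin{claim}\label{claim:nonext}
In cases {\rm(R)} and {\rm(D)} there is a $\beta=\Omega(1)$ such that $\cG[U]$ is not $\beta$-extremal for any reservoir $U$.
\end{claim}

\begin{proof}
Let $u=|U|$, and let $I\subseteq U$ satisfy $|I|=\lfloor3u/4\rfloor$ and $e(I)\leq\beta u^3$. Every $v\in I$ lies in $(\frac7{16}+o(1))\binom u2$ triples of $U$ that are not contained in $I$. In case (D) this contradicts the minimum degree if $\beta$ is small.

In case (R) it shows that at most $\deg(v,I)+o(u^2)$ of these triples are non-edges. So $O(\beta)u^3$ non-edges in $U$ meet both $I$ and $U\setminus I$. With $O(\beta)u$ exceptions, the vertices of $I$ therefore have degree at most $0.6\binom u2$ in $\cG[U]$, and the other vertices have degree at least $0.7\binom u2$. Thus $I$ differs from $I_0\cap U$ in $O(\beta)u$ vertices, where $I_0=\{v\in V\colon\deg(v)\leq\frac23\binom n2\}$. The set $I_0$ does not depend on the random partitions. By concentration, $|I_0|=(3/4+O(\beta))n$ and $e(I_0)=O(\beta)n^3$. Applying~\eqref{eq:robust} with $y=1$ on $I_0$ and $y=-3$ elsewhere gives $2e(I_0)\geq(\Omega(1)-O(\beta))n^3$. This is impossible for small $\beta$.
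\end{proof}

To prove (c), we first move all ends into the reservoirs. Let $v$ be open in colour $c$. Choose a cell $P'\ni v$ from a partition other than the one that defines $U_c$. There are $\Omega(\eta^{16})n^2$ edges $vv'v''$ with $v',v''\in U_c\cap P'$, and they belong to $\cR$. We add one such edge if $v$ is an end and two if $v$ is uncovered. Each has $v$ as a joint, its middle in $B$, and two vertices that are new for the colour.

We choose these edges greedily among the unused ones, never taking as $v'$ or $v''$ a vertex that already lies in $\sqrt\sigma n^2$ of them. There are $O(\sqrt\sigma)n$ such vertices, and the chosen edges have maximum degree $O(\sqrt\sigma)n^2$. So only $O(\sqrt\sigma)n^2$ candidates are excluded at any time, and the process succeeds. Afterwards all vertices outside $U_c$ are inner in colour $c$, and $O(\sigma)n$ vertices of $U_c$ are covered.

Now we finish the colours one at a time. Let $U=U_c$ and $u=|U|=\Theta(\eta^4n)$. Call an edge of $\cG[U]$ \emph{available} if it lies in only one cell and has not been added so far in this proof. We use available edges only. A vertex lies in $O(\eta^{10})n^2$ edges of $\cG[U]$ that belong to a second cell, and earlier colours of the same cell have used $O(\eta^{10})n^2$ edges at it. Hence every vertex lies in $O(\eta^2)u^2$ unavailable edges of $\cG[U]$.

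In cases (R) and (D) we argue as in~\cite{BHS}, applying Lemma~\ref{lem:known} to the available edges. Part (a) with $\gamma=\mu$ gives a path $\cP$ on uncovered vertices, which we add to the system. Part (b) with $\gamma=\mu^3/3$, applied to the set of all uncovered vertices and ends, gives a set $R$. By Claim~\ref{claim:nonext}, part (c) with $\gamma=10\mu$ and $\alpha=\mu^3/3$ applies to the uncovered vertices outside $R$. There are now $O(\sigma)n$ paths, and we join them into one cycle through $R$. The number of vertices left over is even and at most $2\mu^3u/3$, so $\cP$ absorbs them.

In case (S) we first arrange that the system has $\kappa=0$. In case (S$_0$) this already holds. In case (S$_1$) we have $\kappa=\omega(U)/2+O(\sigma)n\in[0,\mu u]$, and $U\cap B$ spans $\Omega(u^3)$ available edges. We greedily add $\kappa$ of them as separate paths.

Every vertex of $U$ lies in only $O(\eta^2)u^2$ triples of type $ABB$ in $U$ that are not available edges. So we can greedily extend every end in $B$ by one proper edge to an end in $A$. In total $O(\mu)u$ vertices of $U$ are then covered. Arrange the paths and the uncovered vertices of $A$ in a cyclic order. This leaves $k=\Omega(u)$ gaps, each between two vertices of $A$. As $\kappa=0$, exactly $3k$ vertices of $B$ are uncovered. Split them into sets $B_1,B_2,B_3$ of size $k$.

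Define a $4$-partite hypergraph in which a gap from $v$ to $v'$ and vertices $z_i\in B_i$ form an edge if $vz_1z_2$ and $z_2z_3v'$ are available. Every vertex of $A$ borders at most two gaps, so all degrees are $(1-O(\eta^2))k^3$. The theorem of Daykin and H\"aggkvist gives a perfect matching, which closes the cycle with proper edges.
\end{proof}

\subsection{Absorbing edges}\label{sec:abs}

The following configuration, which we call a \emph{switch}, can take up any one of several given edges.

\begin{proposition}\label{prop:switch}
Let $e_i=x_iy_iz_i$, $i\in\ZZ_k$, be disjoint edges of $\cG[B]$. Let $P_j,P_j',Q_j,Q_j'$, $j\in\ZZ_k$, be pairs that are disjoint from each other and from all $e_i$, and suppose that
\[
\cS=\{P_jx_i,\ P_j'z_i,\ Q_jy_i,\ Q_j'y_i\colon i,j\in\ZZ_k\}\subseteq\cG.
\]
Then for every $i$ the set $\cS\cup\{e_i\}$ decomposes into $2k$ systems of proper paths, in such a way that the vertex set and the pairs of ends of each system do not depend on $i$.
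\end{proposition}

\begin{proof}
For $l\in\ZZ_k$ consider the matchings
\[
\cS_l=\{P_jx_{i+j+l},\ P_j'z_{i+j+l},\ Q_jy_{i+j+l}\colon j\in\ZZ_k\},\qquad\cS_l'=\{Q_j'y_{i+j+l}\colon j\in\ZZ_k\}.
\]
They partition $\cS$. Regard each edge as a path whose ends are the vertices of its pair. Now move $Q_0y_i$ from $\cS_0$ to $\cS_0'$ and add $e_i$ to $\cS_0$. In $\cS_0$ the edges $P_0x_i$, $e_i$, $P_0'z_i$ form a path, and in $\cS_0'$ so do $Q_0y_i$ and $Q_0'y_i$. As ends we take a fixed vertex from each of these four pairs, namely the one in $A$ if there is one. All paths are proper, and the vertex sets and pairs of ends are the same for all $i$.
\end{proof}

We arrange the switches along a graph found by Montgomery~\cite[Lemma~10.7]{M}.

\begin{lemma}\label{lem:template}
For every large $h$ there is a bipartite graph of maximum degree at most $100$ with classes $I$ and $Y\cup Z^*$, where $|I|=3h$ and $Y$, $Z^*$ are disjoint sets of size $2h$, such that for every $Z'\subseteq Z^*$ of size $h$ there is a perfect matching between $I$ and $Y\cup Z'$.\qed
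\end{lemma}

\begin{lemma}[Absorbing lemma]\label{lem:abs}
Suppose $E_0\neq\varnothing$. Let $\cR$ be as in Lemma~\ref{lem:res}, put $Z=\cR\cap E_0$, and let $h$ be an integer with $|Z|/2\leq h\leq|Z|$. Let $T_1,\dots,T_r\subseteq W$ be sets of size $O(\eta)n$ such that every vertex lies in $O(\eta)n^2$ of them. Then there is an $\cA\subseteq\cG\setminus\cR$ with $\Delta_1(\cA)=O(\eta)n^2$ such that for every $Z'\subseteq Z$ of size $h$ the set $\cA\cup Z'$ decomposes into proper paths $\cP_1,\dots,\cP_r$ with the following properties.
\begin{itemize}
\item[(a)] The vertex set and the ends of $\cP_c$ do not depend on $Z'$.
\item[(b)] $\cP_c$ avoids $T_c$ and has $O(\eta)n$ vertices.
\item[(c)] Every vertex is an end of $O(n)$ of the paths.
\end{itemize}
\end{lemma}

\begin{proof}
Take the graph from Lemma~\ref{lem:template}. Identify $Z$ with a subset of $Z^*$ and delete the rest of $Z^*$. Identify $Y$ with a random set of $2h$ edges of $E_0\setminus\cR$. We may assume $\Delta_1(Y\cup Z)=O(\eta^2)n^2$. Start with $\cA=Y$.

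For each element of $I$ we build a \emph{gadget}. Let $e_1,\dots,e_k\in Y\cup Z$ be its neighbours, so that $1\leq k\leq100$. Their vertices are the \emph{roots} of the gadget. The gadget consists of
\begin{itemize}
\item disjoint edges $e_1',\dots,e_k'\in E_0$ that avoid the roots,
\item a switch $\cS$ for $e_1',\dots,e_k'$,
\item for each $i\in[k]$, a switch $\cS^i$ for the two edges $e_i$ and $e_i'$.
\end{itemize}
The edges $e_i'$ and the edges of $\cS,\cS^1,\dots,\cS^k$ are to be distinct and outside $\cA\cup\cR$, and we add them to $\cA$. For any $i\in[k]$ we can let $\cS$ take up $e_i'$, let $\cS^i$ take up $e_i$, and let $\cS^j$ take up $e_j'$ for $j\neq i$. In this way the gadget uses all of its own edges and exactly one prescribed edge $e_i$. By Proposition~\ref{prop:switch} these edges form $6k$ path systems, which we give to distinct colours.

We construct the gadgets greedily. Call a vertex \emph{heavy} if it has degree at least $\eta n^2$ in $\cA$, and a colour \emph{heavy} if it has received at least $\eta n$ vertices. As $|I|=O(\eta^2)n^3$, there are always $O(\eta)n$ heavy vertices and $O(\eta)n^2$ heavy colours. Apart from the roots we use no heavy vertices. Every vertex is a root of $O(\eta^2)n^2$ gadgets, so $\Delta_1(\cA)=O(\eta)n^2$ throughout.

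There remain $\Omega(n^3)$ edges of $E_0\setminus(\cA\cup\cR)$ that avoid the roots and the heavy vertices. By a theorem of Erd\H os~\cite{E}, any $\Omega(n^3)$ edges contain a complete $3$-partite hypergraph with classes of size $400$. In it we find $e_1',\dots,e_k'$ and $\cS$. Next, for any two vertices $v,v'\in B$ there are $\Omega(n^2)$ pairs $P$ with $Pv,Pv'\in\cG$. In case (D) this follows from the degrees, and in case (S$_1$) almost all pairs of type $AB$ qualify. Only $O(\eta)n^2$ of these pairs are excluded by our requirements, so we find the switches $\cS^i$.

For the $6k$ path systems we choose colours $c$ that are not heavy and for which no vertex of the gadget lies in $T_c$ or has already been given to $c$. Every vertex of an earlier gadget lies in one of that gadget's edges in $\cA$. So only $O(\eta)n^2$ colours are excluded, and the construction succeeds.

It remains to join the paths of each colour $c$. Pick two vertices $u_c,u_c'$ outside $T_c$ and outside these paths, in such a way that every vertex is picked $O(n)$ times. We connect $u_c$, the paths of colour $c$, and $u_c'$ in a row by proper paths with at most three edges. Their edges are taken outside $\cA\cup\cR$ and added to $\cA$. Their inner vertices are to be new for the colour, outside $T_c$, and not heavy. There are $O(\eta^2)n^3$ connections in total, $O(\eta)n$ in each colour, and $O(\eta)n^2$ ending at each vertex. So the bounds on heavy vertices and on $\Delta_1(\cA)$ persist.

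To connect two vertices $v,v'$ of the same class, consider the pairs $P$ with $Pv,Pv'\in\cG$. In case (S$_1$) with $v,v'\in B$ we consider only those of type $AB$. As before, $\Omega(n^2)$ of them are not excluded. Among these there are two pairs $z_1z_2$ and $z_2z_3$ with $z_1,z_3\in B$, and $vz_1z_2z_3v'$ is a proper path. If $v\in A$ and $v'\in B$, then we first move from $v$ to $B$ along one proper edge.

Given $Z'$, take a perfect matching between $I$ and $Y\cup Z'$, and let every gadget use the edge matched to it. This gives the required decomposition.
\end{proof}

\subsection{Proof of the packing lemma}\label{sec:end}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Let $\cR$ and $U_1,\dots,U_r$ be given by Lemma~\ref{lem:res}.

Suppose first that $E_0=\varnothing$. Apply Lemma~\ref{lem:tiling} with $\cG_1=\cG\setminus\cR$ and $V_c=W\setminus(U_c\cup V(\cF_c))$. In case (S$_0$) we have $\omega(V_c)=o(n)$, as required. Lemma~\ref{lem:res}(c) then completes the systems $\cF_c\cup\cM_c$.

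Now let $E_0\neq\varnothing$ and $Z=\cR\cap E_0$. For each $c$ choose $S_c\subseteq W\setminus(U_c\cup V(\cF_c))$ by including every vertex independently with probability $\sigma$. We may assume that $|S_c|\leq2\sigma n$, that every vertex lies in at most $2\sigma r$ of these sets, and that every triple from $W$ lies in at least $\sigma^3r/2$ of them. Put
\[
T_c=U_c\cup S_c\cup(V(\cF_c)\cap W)\qquad\text{and}\qquad h'=\Big\lfloor\frac12\sum_c\omega(T_c)\Big\rfloor.
\]
By Lemma~\ref{lem:res} we have $0\leq h'=O(\eta^4)n^3\leq|Z|/2$. Apply Lemma~\ref{lem:abs} with $h=|Z|-h'$ to obtain $\cA$, and let $\cP_1,\dots,\cP_r$ be the paths for a provisional choice of $Z'$.

Set $\cG_1=\cG\setminus(\cR\cup\cA)$, $E_1=E_0\cap\cG_1$, and $V_c=W\setminus(T_c\cup V(\cP_c))$. Since $\sum_c\kappa(\cF_c)=|E_0|$, we have
\begin{equation}\label{eq:count}
\sum_c\kappa(\cF_c\cup\cP_c)=|E_0|-|\cA\cap E_0|-h=|E_1|+h'.
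\end{equation}
Moreover, $2\kappa(\cF_c\cup\cP_c)=\omega(V_c)+\omega(T_c)+o(n)$, and hence $\sum_c\omega(V_c)=2|E_1|+o(n^3)$. Every vertex lies in at most $\Delta_1(\cA\cup Z)=O(\eta)n^2$ of the paths $\cP_c$. So Lemma~\ref{lem:tiling} applies and yields $\cM_1,\dots,\cM_r$.

Give each unused edge $e\in E_1$, as a separate path, to a colour $c$ with $e\subseteq S_c$, keeping the edges given to one colour disjoint. This can be done greedily, since $e$ has at least $\sigma^3r/2$ candidate colours and only $O(n^2/L)$ of them are blocked. Let $\cQ_c$ consist of $\cF_c$, $\cP_c$, $\cM_c$, and the edges just given to $c$. An open vertex of colour $c$ lies in $S_c$, or is an end of $\cF_c\cup\cP_c$, or lies in $V_c$ and is not inner in $\cM_c$. Therefore Lemma~\ref{lem:res}(c) applies. It extends the $\cQ_c$ to loose Hamilton cycles by pairwise disjoint sets of proper edges from $\cR$.

By~\eqref{eq:count}, exactly $|E_1|+h'$ edges of $E_0$ have been added to the systems $\cF_c\cup\cP_c$. They are distinct and include all of $E_1$, and the other $h'$ of them lie in $Z$. Let $Z'$ be the set of the remaining $h$ edges of $Z$, and replace the paths $\cP_c$ by the decomposition of $\cA\cup Z'$. Their vertex sets and ends are unchanged, so we still have loose Hamilton cycles. Outside the frames no edge is now used twice, which proves the lemma.
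\end{proof}

\end{document}
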